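\documentclass[12pt, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{lemma}{\bf Lemma}
\newcommand{\CF}{\mathcal{C}_F}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{Approaching the Optimal Fountain Error Exponent using Concatenated Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper shows that the optimal fountain error exponent of a discrete memoryless channel equals the random-coding exponent at every rate. Concatenated codes approach this exponent on every channel with linear encoding complexity and subexponential decoding complexity. The average decoding complexity is linear under a condition that holds, for example, at all rates for binary symmetric channels with crossover probability between $0.05$ and $0.5$. In classical communication no condition is needed. For linear worst-case complexity, the known fountain exponents are improved at every rate, and the classical Blokh-Zyablov exponent is exceeded near capacity.
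\end{abstract}

\section{Introduction}\label{SecI}
In fountain communication \cite{Byers}, a message is encoded into an endless stream of channel symbols, an arbitrary part of which is erased. Rate and reliability are measured against the number of symbols that reach the receiver. LT codes \cite{Luby} and Raptor codes \cite{Shok} approach the optimal rate over erasure channels at low complexity. Shamai, Telatar and Verd\'u \cite{Shamai} formulated the model for general channels and proved that a memoryless channel has equal fountain and Shannon capacities. Their random codes attain Gallager's random-coding exponent \cite{Gallager}, but take exponential time to decode.

In classical communication, concatenation reduces the complexity at the price of a smaller exponent. One-level codes reach Forney's exponent \cite{Forney}, and multi-level codes reach the Blokh-Zyablov exponent \cite{Blokh}. With the outer codes of Guruswami and Indyk \cite{GI}, both can be approached in linear time \cite{WL-BZ}; see also \cite{BargZemor}. To our knowledge, no larger exponent is known near capacity for polynomial-time decoding over general channels. There the Blokh-Zyablov exponent is a quarter of the optimum. Sequential decoding has bounded average work per symbol only below the cutoff rate \cite{Jacobs}. Wang and Luo \cite{WL} carried concatenation over to the fountain model. They obtained linear-complexity exponents $E_{Fc}(R)$ and $E_{Fc}^{(\infty)}(R)$, which lie below those of Forney and Blokh-Zyablov respectively. They also left open whether expurgation can improve on random fountain codes.

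In this paper, we prove that no fountain code has a larger exponent than random codes. We then show that concatenation need not lose any of this exponent. Our decoder first runs a linear-time procedure, which gives up with exponentially small probability. Only then does it run an algebraic list decoder, whose running time is subexponential. The optimal exponent is approached with linear average complexity on a class of fountain channels that includes the example studied in \cite{WL}, and on every classical channel. We do not reach the optimum with linear \emph{worst-case} complexity. Under that constraint we give separate codes that improve on \cite{WL} at every rate.

The list decoder rests on the hidden-derivative interpolation of Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ}, developed further in \cite{Jeronimo,HKS}. These works decode Reed-Solomon codes up to list-decoding capacity with a constant number of derivatives, and \cite{Jeronimo} allows input lists of bounded size. We let the number of derivatives grow almost as fast as the field size, and we choose multiplicities according to log-likelihoods. The resulting soft-decision decoder is as good as maximum likelihood decoding on the exponential scale.

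Section \ref{SecII} describes the model. Section \ref{SecIII} states the optimality of random fountain codes, Section \ref{SecIV} presents the concatenated codes, and Section \ref{SecV} concludes. Proofs are collected in the appendix. Logarithms are natural unless a base is shown.

\section{Fountain Communication Model}\label{SecII}
We follow \cite{Shamai,WL}. The channel $p(y|x)$ is memoryless, with finite alphabets $\mathcal X$, $\mathcal Y$ and capacity $\CF>0$. The encoder and decoder share a random variable $\theta$. Given $\theta$, the encoder maps a message $w\in\{1,\dots,M\}$, $M=\lceil e^{NR}\rceil$, to an infinite input sequence. The receiver observes the outputs at the times in a schedule $\mathcal N$. The schedule is known to the decoder, unknown to the encoder, and independent of $\theta$. The error probability is
\begin{equation}
P_e(N)=\max_w\sup_{|\mathcal N|\ge N}\Pr\{\hat w\ne w\mid w,\mathcal N\},
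\end{equation}
where the probability is over $\theta$ and the noise. An exponent $E$ is \emph{achieved} if $\liminf_N-\frac1N\log P_e(N)\ge E$. It is \emph{approached} if every smaller exponent is achieved. \emph{Classical} communication is the case in which the schedule is fixed to $\{1,\dots,N\}$.

Complexity is counted on a random access machine with words of $O(\log N)$ bits. The constant-size part of $\theta$ attached to a given time can be read in one step. Encoding is \emph{linear} if it takes $O(N)$ steps plus $O(1)$ steps per transmitted symbol. \emph{Average} decoding complexity is the expectation over $\theta$ and the noise, for the worst message and schedule. Implied constants may depend on the channel, the rate and the distance to the target exponent. Our decoders use only the first $N$ received symbols.

For an input distribution $p_X$, let $I(p_X)$ and $V(p_X)$ be the mean and variance of the information density $\log\frac{p(Y|X)}{p_Y(Y)}$. Let
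\begin{equation}
E_0(\rho,p_X)=-\log\sum_y\Big(\sum_xp_X(x)p(y|x)^{\frac1{1+\rho}}\Big)^{1+\rho}.
\end{equation}
This function is smooth and concave in $\rho$ and has slope $I(p_X)$ at $0$, so $E_0\le\rho I(p_X)$ \cite{Gallager}. We omit its arguments when they are clear.

\section{Random Fountain Codes}\label{SecIII}
Fountain codes with independent symbols achieve \cite{Shamai}, \cite[Theorem 1]{WL}
\begin{equation}\label{EFr}
E_{Fr}(R)=\max_{p_X,\,0\le\rho\le1}\{-\rho R+E_0(\rho,p_X)\}.
\end{equation}
For classical codes this exponent is optimal above the critical rate \cite{SGB}, and expurgation generally improves it at low rates. In the fountain model it is optimal throughout.

\begin{theorem}\label{T1}
For every channel and every $0<R<\CF$, every sequence of fountain codes of rate $R$ satisfies
\[
\limsup_{N\to\infty}-\frac1N\log P_e(N)\le E_{Fr}(R).
\]
\end{theorem}

Appendix \ref{AppT1} contains the proof. The theorem answers the question on expurgation in \cite[Section III]{WL} negatively. It also shows that the remark made there on random linear codes over binary symmetric channels (BSCs) cannot hold for the error probability averaged over $\theta$.

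\section{Concatenated Fountain Codes}\label{SecIV}
We begin with a one-level scheme. Its parameters are an input distribution $p_X$, a number $\rho\in(0,1]$, an inner rate $r>R$, small constants $\zeta,\eta>0$, a constant $\gamma\in(0,1)$, and a large constant $A=2^a$. Put $r_1=r/(1+2\zeta)$, and assume $(1-5\eta)r_1>R$.

\emph{Outer code.} Take a prime $q$ with $q\log q=(1+o(1))Nr_1$. Let $\alpha_1,\dots,\alpha_n$, $n=q-1$, be the nonzero elements of $\F_q$. The message is cut into blocks of $\lfloor\log_2q\rfloor$ bits. These are the coefficients of a polynomial $P\in\F_q[X]$ of degree less than $k$, where $k\log q=(1+o(1))NR$. The outer codeword $\xi$ is
\begin{equation}
\xi_i=u_iP(\alpha_i)+v_i,\qquad i=1,\dots,n,
\end{equation}
where $u_i\in\F_q\setminus\{0\}$ and $v_i\in\F_q$ are independent, uniform, and part of $\theta$. Writing each $\xi_i$ in base $A$ gives $L=n\lceil\log_Aq\rceil$ digits.

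\emph{Auxiliary code.} For every $\zeta>0$ there is $\beta\in(0,\zeta]$ with the following property \cite{Spielman,GI}. For all large $L$, some systematic binary code with $L$ information bits and length $N_o\le(1+\zeta)L$ can be encoded, and decoded from $\beta N_o$ errors, in linear time. We apply this code to each of the $a$ bit positions of the digits. This gives digits $d_1,\dots,d_{N_o}$, the first $L$ of which represent $\xi$. For large $N$,
\begin{equation}\label{No}
N_o\log A\le Nr .
\end{equation}

\emph{Inner codes.} As in \cite{WL}, every digit has its own random fountain code, and a random switch selects among them. For each time $t$, $\theta$ contains a uniform index $s_t\in\{1,\dots,N_o\}$ and a table $f_t:\{0,\dots,A-1\}\to\mathcal X$ with entries drawn from $p_X$, all independently. The transmitted symbol is $f_t(d_{s_t})$. Since $(s_t,f_t)$ are i.i.d., all schedules behave alike.

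\emph{First decoding stage.} This stage is used only if $r<I(p_X)$. Fix $r_2\in(r,I(p_X))$ and let $z_0=\lceil(\log A)/r_2\rceil$. Each digit is estimated by maximum likelihood from its first $z_0$ received symbols, or arbitrarily if it has fewer. The auxiliary decoder is applied to the estimates. Its result is accepted if it represents an outer codeword and differs from the estimates in at most $\beta N_o$ digits. Otherwise the second stage is run.

\emph{Second decoding stage.} For $l\le L$, let $\phi_l$ be the distribution on digit values with
\begin{equation}
\phi_l(d)\propto\prod_{\text{received }t:\ s_t=l}p\big(y_t|f_t(d)\big)^{\frac1{1+\rho}}.
\end{equation}
For a word $\xi'\in\F_q^n$ with digits $d'_l$, put $\pi(\xi')=\prod_{l\le L}\phi_l(d_l')$. Let
\begin{equation}
m=\lceil q^\gamma\rceil,\qquad \Delta=(n-k-5\eta n)\log m .
\end{equation}
The decoder lists all outer codewords with $\pi(\xi')\ge e^{-\Delta}$ and outputs one that maximizes $\pi$.\footnote{It is enough to know the logarithm of each of the $n$ symbol weights within an additive constant. This changes $\log\pi$ by $O(n)=o(N)$ and affects no exponent.} Since $\pi$ is a product over the $n$ outer symbols, the list can be computed by the following lemma.

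\begin{lemma}\label{L1}
For $0<\eta\le1/2$ there is $m_0(\eta)$ such that the following holds. Let $q$ be prime, $m_0\le m\le q/4$, $1\le k\le n\le q$, and let $\alpha_1,\dots,\alpha_n\in\F_q$ be distinct. Let $\pi_i:\F_q\to[0,1]$ satisfy $\sum_b\pi_i(b)\le1$ for each $i$. Then all polynomials $P$ of degree less than $k$ with
\begin{equation}\label{Radius}
\sum_{i=1}^n\log\frac1{\pi_i(P(\alpha_i))}\le(n-k-5\eta n)\log m
\end{equation}
can be found in $q^{O(m)}$ steps.
\end{lemma}

The lemma is proved in Appendix \ref{AppL1}. The redundancy of the outer code is $(n-k)\log q$, so (\ref{Radius}) uses almost all of it when $\gamma$ is close to $1$.

To describe the performance of the scheme, define
\begin{align}
G(\rho,p_X,r)&=\min_{0\le\delta\le1}\Big\{(1-\delta)\rho r-\log\big(1-\delta+\delta e^{-E_0(\rho,p_X)}\big)\Big\},\label{G}\\
E_{Fa}(R)&=\max_{p_X,\,0\le\rho\le1}\big\{-\rho R+G(\rho,p_X,I(p_X))\big\}.\label{EFa}
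\end{align}
The expression in braces in (\ref{G}) is convex in $\delta$. At $\delta=1$ it has value $E_0$ and derivative $e^{E_0}-1-\rho r$. It is also at least $(1-\delta)\rho r+\delta(1-e^{-E_0})$. Hence
\begin{equation}\label{Gfacts}
\min\{\rho r,1-e^{-E_0}\}\le G\le\min\{\rho r,E_0\},\qquad G=E_0\ \text{ if }\ e^{E_0}-1\le\rho r .
\end{equation}

\begin{theorem}\label{T2}
Consider any channel, any $0<R<\CF$ and any $\epsilon>0$. There are $\gamma'<1$ and one-level concatenated fountain codes with linear encoding complexity and worst-case decoding complexity $\exp(O(N^{\gamma'}))$ that meet either one of the following specifications.
\begin{enumerate}
\item[(a)] They achieve the exponent $E_{Fr}(R)-\epsilon$.
\item[(b)] They achieve the exponent $E_{Fa}(R)-\epsilon$, and the decoder stops within $O(N)$ steps except with probability $e^{-\Omega(N)}$. In particular, the average decoding complexity is linear.
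\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{AppT2}. The two parts differ only in the inner rate. A large $r$ removes the effect of the unequal numbers of symbols received for different digits, whereas the first stage needs $r<I(p_X)$. The two requirements are often compatible.

\begin{corollary}\label{C1}
Suppose that a maximizer $(\rho,p_X)$ in (\ref{EFr}) satisfies
\begin{equation}\label{Cond}
e^{E_0(\rho,p_X)}-1\le\rho I(p_X).
\end{equation}
Then $E_{Fa}(R)=E_{Fr}(R)$, so the optimal fountain exponent is approached with linear average complexity. This holds at every rate $0<R<\CF$ for BSCs with crossover probability in $[0.05,0.5)$, and for binary erasure channels with erasure probability in $[0.5,1)$.
\end{corollary}

Without erasures the switch need not be random, and the condition disappears.

\begin{corollary}\label{C2}
In classical communication over any channel, at any rate $0<R<\CF$, the random-coding exponent (\ref{EFr}) can be approached with linear encoding complexity and linear average decoding complexity. For each target below (\ref{EFr}), the worst-case decoding complexity is $\exp(O(N^{\gamma'}))$ for some $\gamma'<1$.
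\end{corollary}

Both corollaries are proved in Appendix \ref{AppC}.

We now turn to multi-level codes and require linear complexity in the worst case, as in \cite{WL}. Let $\Phi$ be the standard normal distribution function, and put
\begin{align}
\tilde E(x,p_X)&=\max_{0\le\rho\le1}\big\{-\rho x+1-e^{-E_0(\rho,p_X)}\big\},\nonumber\\
E_{Fw}(R)&=\sup_{p_X,\ R<x<I(p_X)}(x-R)\left[\int_0^x\frac{du}{\tilde E(u,p_X)}\right]^{-1},\label{EFw}\\
\kappa&=\int_{-\infty}^\infty\sqrt{\Phi(t)(1-\Phi(t))}\,dt\approx1.615.\nonumber
\end{align}

\begin{theorem}\label{T3}
For any channel, multi-level concatenated fountain codes with linear worst-case encoding and decoding complexities have the following performance.
\begin{enumerate}
\item[(a)] They approach $E_{Fw}(R)$ at every $0<R<\CF$. The exponents of \cite[Theorem 2 and Corollary 2]{WL} satisfy
\[
\max\{E_{Fc}(R),E_{Fc}^{(\infty)}(R)\}<E_{Fw}(R)\le E_{Fa}(R).
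\]
\item[(b)] Let $p_X$ achieve capacity and let $V=V(p_X)$. As $R\to\CF$, they achieve the exponent
\[
(1-o(1))\frac{(\CF-R)^2}{2\kappa^2(V+\CF^2)} .
\]
In classical communication with $V>0$, the term $V+\CF^2$ can be replaced by $V$.
\end{enumerate}
\end{theorem}

Appendix \ref{AppT3} gives the proof. Part (a) is a reduction to \cite{WL-BZ}. Part (b) uses inner codes short enough to operate in the central limit regime.

For a BSC, the Blokh-Zyablov exponent is asymptotic to $(\CF-R)^2/(8V)$, while $2\kappa^2\approx5.21$. Part (b) thus improves the classical exponent near capacity by a factor of about $1.53$. Take crossover probability $0.1$, the example of \cite{WL}. The coefficient of $(\CF-R)^2$ near capacity is $0.177$ for $E_{Fc}^{(\infty)}$, $0.288$ for the Blokh-Zyablov exponent, and $0.336$ for the fountain codes of Theorem \ref{T3}(b). For Corollary \ref{C1} it is $1.151$, which is optimal.

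\section{Conclusions}\label{SecV}
We determined the optimal fountain error exponent at all rates and approached it with concatenated codes of subexponential complexity. The average complexity is linear in classical communication, and in fountain communication under condition (\ref{Cond}). The results are asymptotic and the constants are large. Two problems remain open. The first is to remove (\ref{Cond}), which fails for nearly noiseless channels. The second is to approach the optimal exponent with linear, or even polynomial, worst-case complexity.

\appendix
\subsection{Proof of Theorem \ref{T1}}\label{AppT1}
The idea is that a random schedule makes the columns of the codebook i.i.d. This limits the exponent for two messages to $E_0(1,p_X)$. The straight-line argument of Shannon, Gallager and Berlekamp \cite{SGB} then extends the limit to all rates. The use of Ramsey's theorem in Part II follows zero-rate converses such as \cite{Blinovsky}.

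{\bf Part I: Reduction to i.i.d.\ columns.}
Any private randomness of the encoder may be included in $\theta$. Given $\theta$, the input at time $t$ is $c_t(w)$ for a column $c_t\in\mathcal X^M$. For a distribution $\nu$ on $\mathcal X^M$, let $e_N(\nu)$ be the least average error probability when $N$ columns are drawn independently from $\nu$ and revealed to the decoder.

Draw $N$ times independently and uniformly from $\{1,\dots,T\}$. They are distinct with probability at least $1-N^2/T$. Given $\theta$, their columns are i.i.d. Hence $P_e(N)+N^2/T\ge\min_\nu e_N(\nu)$. Letting $T\to\infty$ gives $P_e(N)\ge e_N(\nu_N)$ for a minimizing $\nu_N$.

Pass to a subsequence along which the limit superior in the theorem is attained. Divide the distributions on $\mathcal X$ into polynomially many cells of diameter at most $1/N$. Let $\mathcal S$ be the set of messages $w$ for which the law of $c(w)$ under $\nu_N$ lies in the most popular cell. Then $|\mathcal S|/M=e^{-o(N)}$, so it suffices to bound the average error probability over $\mathcal S$ for an arbitrary decoder. Along a further subsequence, the laws of $c(w)$, $w\in\mathcal S$, converge uniformly to some $p_X$.

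{\bf Part II: Two messages.}
For $0\le s\le1$ let $g_s(x,x')=\sum_yp(y|x)^{1-s}p(y|x')^s\in[0,1]$, with the convention $0^0=0$. Fix $0<\epsilon<R$. We claim that there is a constant $K$ such that, for large $N$, any $K$ messages of $\mathcal S$ include a pair $w,w'$ with
\begin{equation}\label{Pair}
\min_{0\le s\le1}\Ex\,g_s(c(w),c(w'))\ge e^{-E_0(1,p_X)-\epsilon}.
\end{equation}

Fix a large integer $h$. Color each pair $w<w'$ by the cell containing the joint law of $(c(w),c(w'))$, in a fixed finite partition into cells of diameter at most $1/h$. By Ramsey's theorem, for large $K$ there are $2h$ messages whose pairs all have one color. Let the matrix $\Pi$ be the joint law of one such pair. Let the random vectors $U$ and $U'$ be the empirical distributions of $c(w)$ over the first $h$ and the last $h$ of these messages. Then $\Ex[UU'^T]=\Pi+O(1/h)$, while $\Ex[UU^T]$ and $\Ex[U'U'^T]$ both equal $(\Pi+\Pi^T)/2+O(1/h)$. Taking traces gives $\Ex\|U-U'\|^2=O(1/h)$. Therefore $\Pi=\Ex[UU^T]+O(h^{-1/2})$.

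For every distribution $u$ on $\mathcal X$, the Cauchy-Schwarz inequality gives
\[
\sum_{x,x'}u(x)u(x')g_s(x,x')\ge\sum_y\Big(\sum_xu(x)\sqrt{p(y|x)}\Big)^2=e^{-E_0(1,u)}.
\]
The right side is convex in $u$, and $\Ex U\to p_X$. Jensen's inequality now gives (\ref{Pair}) for large $h$.

Let $\mathsf p,\mathsf p'$ be the laws of $N_2\le N$ columns and outputs under $w$ and $w'$. Let $s$ attain the minimum in (\ref{Pair}). On the common support put $S=\log(\mathsf p'/\mathsf p)$, so that
\[
\min\{\mathsf p,\mathsf p'\}=\mathsf p^{1-s}\mathsf p'^{\,s}e^{\psi(S)},\qquad\psi(S)=\min\{-sS,(1-s)S\}.
\]
Consider the law proportional to $\mathsf p^{1-s}\mathsf p'^{\,s}$. Under it, $S$ is a sum of i.i.d.\ terms bounded in absolute value by a channel constant $\Lambda$. Optimality of $s$ gives $\Ex S=0$ if $0<s<1$, $\Ex S\ge0$ if $s=0$, and $\Ex S\le0$ if $s=1$. In each case $\psi(\Ex S)=0$. Since $\psi$ is $1$-Lipschitz, $\Ex\psi(S)\ge-\Lambda\sqrt N$. By Jensen's inequality, the two error probabilities of any decoder add up to at least
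\begin{equation}\label{Two}
\sum\min\{\mathsf p,\mathsf p'\}\ge2b_N,\qquad b_N=\tfrac12e^{-N_2(E_0(1,p_X)+\epsilon)-\Lambda\sqrt N}.
\end{equation}

{\bf Part III: All rates.}
Let $\tilde p(y|x)$ be a channel that vanishes wherever $p(y|x)$ does. Let $D=D(\tilde p\|p|p_X)$, and let $\tilde I$ and $\tilde p_Y$ be its mutual information and output distribution under $p_X$. Write $e^{-E_0(1,p_X)}$ as a sum over $(x,x',y)$. Jensen's inequality under the law $p_X(x)p_X(x')\tilde p(y|x)\tilde p(y|x')/\tilde p_Y(y)$ gives
\begin{equation}\label{DI}
E_0(1,p_X)\le D+\tilde I .
\end{equation}
Split the observation into the first $N_1=\lfloor N\min\{1,(R-\epsilon)/(\tilde I+\epsilon)\}\rfloor$ columns and outputs, and the remaining $N_2=N-N_1$. Given the first part, call $w\in\mathcal S$ \emph{safe} if its error probability over the second part is below $b_N$. By Part II, fewer than $K$ messages are safe.

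Choose a strictly positive distribution $q_Y$ with $D(\tilde p\|q_Y|p_X)<\tilde I+\epsilon$. Let $w$ be uniform on $\mathcal S$, and generate the first $N_1$ outputs with $\tilde p$. By Chebyshev's inequality, with probability tending to $1$,
\[
\sum_{t\le N_1}\log\frac{\tilde p(y_t|c_t(w))}{p(y_t|c_t(w))}\le N_1(D+\epsilon),\qquad
\sum_{t\le N_1}\log\frac{\tilde p(y_t|c_t(w))}{q_Y(y_t)}\le N_1(\tilde I+\epsilon).
\]
The probability that the second inequality holds and $w$ is safe is at most $Ke^{N_1(\tilde I+\epsilon)}/|\mathcal S|\to0$. So with probability at least $1/2$, the first inequality holds and $w$ is not safe. Under the true channel, the average error probability over $\mathcal S$ is therefore at least $\frac12e^{-N_1(D+\epsilon)}b_N$.

Use (\ref{DI}) and let $\epsilon\to0$. The exponent is at most $D+\max\{\tilde I-R,0\}$, for every $\tilde p$. The maximum over $p_X$ of the minimum of this expression over $\tilde p$ is the constant-composition form of $E_{Fr}(R)$ \cite[Chapter 10]{CK}. \hfill$\blacksquare$

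\subsection{Proof of Lemma \ref{L1}}\label{AppL1}
We find a differential equation satisfied by all the required polynomials, and then solve it. The interpolation conditions are those of \cite{BCPZZ}, without the remainder variable. Multiplicities depend on reliabilities, as in \cite{KV}, but here through their logarithms.

{\bf Part I: Interpolation.}
Let $\lambda=(\log m)/m$. For $c\in\mathbb Z_{\ge0}^m$ write $|c|=\sum_jc_j$ and $\omega(c)=\sum_jjc_j$. We call $\omega(c)$ the weight of the monomial $Y^c=\prod_{j=1}^mY_j^{c_j}$. Put
\[
\mu_{i,b}=\max\big\{0,\lfloor(1-\eta)m+\lambda^{-1}\log\pi_i(b)\rfloor\big\}\le m .
\]
We seek a nonzero polynomial $Q(X,Y_0,\dots,Y_m)$ over $\F_q$ in the span of the monomials
\[
X^eY_0^gY^c,\qquad 0\le e<\eta mn,\quad0\le g<\eta m,\quad|c|\le(1+\eta)m,
\]
such that, for all $i$ and $b$, identically in $Y_1,\dots,Y_m$,
\begin{equation}\label{Interp}
Q\Big(\alpha_i+T,\ b-\sum_{j=1}^m(-T)^jY_j,\ Y_1,\dots,Y_m\Big)\equiv0\pmod{T^{\mu_{i,b}}}.
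\end{equation}
This is a homogeneous linear system. All degrees in the $Y$ variables are at most $2m$, so its size is $2^{O(m)}q^{O(1)}$. Gaussian elimination finds a nonzero solution if there is one.

To prove that there is one, let $Z=\sum_ce^{-\lambda\omega(c)}$ and give $c$ probability $e^{-\lambda\omega(c)}/Z$. The $c_j$ are then independent geometric variables. For large $m$,
\[
\Ex|c|=\sum_{j=1}^m\frac1{e^{\lambda j}-1}\le\frac1\lambda+\int_1^\infty\frac{dx}{e^{\lambda x}-1}\le\frac{1+\log(2/\lambda)}\lambda\le m .
\]
By Markov's inequality, $\Pr\{|c|\le(1+\eta)m\}\ge\eta/2$.

For an integer $h\ge0$, restrict $Q$ to the monomials with $\omega(c)\le h$, and let $U_h$ be their number. The substitution for $Y_0$ attaches a factor $T^j$ to each new factor $Y_j$. So the coefficient of $T^\tau$ in (\ref{Interp}) contains only monomials of weight at most $h+\tau$. The number of equations on the restricted $Q$ is therefore at most
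\[
C_h=m\sum_{(i,b):\,\mu_{i,b}>0}\#\{c:\omega(c)\le h+\mu_{i,b}\}.
\]
If $\mu_{i,b}>0$, then $e^{\lambda\mu_{i,b}}\le m^{1-\eta}\pi_i(b)$. Summing first over $h$ and then over $c$, we obtain
\begin{align*}
(1-e^{-\lambda})\sum_{h\ge0}e^{-\lambda h}U_h&\ge\eta^2m^2n\,Z\Pr\{|c|\le(1+\eta)m\}\ge\tfrac12\eta^3m^2nZ,\\
(1-e^{-\lambda})\sum_{h\ge0}e^{-\lambda h}C_h&\le mZ\sum_{(i,b):\,\mu_{i,b}>0}e^{\lambda\mu_{i,b}}\le m^{2-\eta}nZ .
\end{align*}
If $m^\eta>2/\eta^3$, some $h$ has $U_h>C_h$. Hence a nonzero $Q$ exists.

{\bf Part II: The differential equation.}
Define the Hasse derivatives of $P$ by $P(X+T)=\sum_jP^{[j]}(X)T^j$. Write $Q[P]=Q(X,P,P^{[1]},\dots,P^{[m]})$. If $\deg P<k$, then
\[
\deg Q[P]<\eta mn+(1+2\eta)mk\le m(k+3\eta n).
\]
Taylor expansion about $\alpha_i+T$ gives $P(\alpha_i)=\sum_j(-T)^jP^{[j]}(\alpha_i+T)$. With $b=P(\alpha_i)$, this implies
\[
P(\alpha_i+T)\equiv b-\sum_{j=1}^m(-T)^jP^{[j]}(\alpha_i+T)\pmod{T^{m+1}}.
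\]
By (\ref{Interp}), $Q[P]$ vanishes at $\alpha_i$ to order at least $\mu_{i,P(\alpha_i)}$. If (\ref{Radius}) holds and $m\ge1/\eta$, these orders add up to at least
\[
n\big((1-\eta)m-1\big)-m(n-k-5\eta n)\ge m(k+3\eta n).
\]
Thus $Q[P]=0$.

{\bf Part III: Solving the equation.}
We use Kopparty's method \cite{Kopparty}, and include the argument because $m$ grows with $q$. Let $Q_0=Q$. As long as $Q_t$ involves a $Y$ variable, let $Q_{t+1}=\partial Q_t/\partial Y_j$, where $j=j_t$ is the largest index involved. The $Y$ degrees are below the characteristic, so every $Q_t$ is nonzero. After at most $2m$ steps we reach a nonzero polynomial in $X$ alone.

Consequently, for each solution $P$ there is $t$ with $Q_t[P]=0\ne Q_{t+1}[P]$. Since $\deg Q_{t+1}[P]<q^2$, some $x_0\in\F_{q^2}$ is not a root of $Q_{t+1}[P]$. Write $P(x_0+T)=\sum_eb_eT^e$ and $j=j_t$. For $e\ge1$, the coefficient of $T^e$ in $Q_t[P](x_0+T)$ is
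\[
\binom{j+e}{j}\,Q_{t+1}(x_0,b_0,\dots,b_j)\,b_{j+e}
\]
plus a known polynomial in $b_0,\dots,b_{j+e-1}$. The binomial coefficient is nonzero in $\F_q$ when $j+e<k\le q$. So $t,x_0,b_0,\dots,b_j$ determine all other coefficients recursively. We try all $q^{O(m)}$ choices, each in $2^{O(m)}q^{O(1)}$ steps. We keep the resulting polynomials that lie in $\F_q[X]$, have degree less than $k$, and satisfy (\ref{Radius}). \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{T2}}\label{AppT2}
Fix the message and the schedule. Both ways in which the second stage can fail are controlled by one moment of $1/\pi(\xi)$, which is the quantity used in guessing bounds \cite{Arikan}. Part I bounds this moment. Parts II and III analyze the two stages, and Part IV treats complexity and the choice of parameters.

{\bf Part I: The moment.}
Condition on $\xi$ and on the switch, and let $z_l$ symbols be received for digit $l$. Use $(1+x)^\rho\le1+x^\rho$, and then Jensen's inequality over the table entries of the wrong digit values. As in \cite{Gallager}, this gives
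\begin{equation}\label{Digit}
\Ex\,\phi_l(d_l)^{-\rho}\le1+\Ex\Big(\sum_{d\ne d_l}\frac{\phi_l(d)}{\phi_l(d_l)}\Big)^\rho\le1+A^\rho e^{-z_lE_0}.
\end{equation}
Given the switch, different digits are independent. Multiply the bounds (\ref{Digit}), expand the product, and average over the switch. With $\delta_S=|S|/N_o$, and using (\ref{No}),
\begin{equation}\label{Moment}
\Ex\,\pi(\xi)^{-\rho}\le\sum_{S\subseteq\{1,\dots,L\}}A^{\rho|S|}\big(1-\delta_S+\delta_Se^{-E_0}\big)^N\le2^{N_o}e^{N(\rho r-G(\rho,p_X,r))}.
\end{equation}

{\bf Part II: The second stage.}
The random multipliers make the outer code behave like random binning, in the spirit of \cite{Thommesen}. Because $v$ is uniform, $\xi$ is independent of $u$. The digits depend on $(u,v)$ only through $\xi$. So $u$ remains uniform given $\xi$, the switch, the tables and the received symbols.

Under this conditioning, fix a word $\xi'$ that differs from $\xi$ exactly on a set $D\ne\emptyset$. It is an outer codeword if and only if $((\xi_i'-\xi_i)/u_i)_i$ is a Reed-Solomon codeword. This vector is uniform among the $(q-1)^{|D|}$ vectors with support $D$. At most $q^{k-n+|D|}$ of them are codewords. Hence
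\begin{equation}\label{Bin}
\Pr\{\xi'\text{ is an outer codeword}\}\le q^{k-n}\Big(\frac q{q-1}\Big)^n\le3q^{k-n}.
\end{equation}

The second stage can fail only if $\pi(\xi)<e^{-\Delta}$, or if another codeword has $\pi(\xi')\ge\pi(\xi)$. Since $\sum_{\xi'}\pi(\xi')\le1$, at most $1/\pi(\xi)$ words satisfy the latter inequality. Also $q^{k-n}\le e^{-\Delta}$. The conditional failure probability is thus at most
\[
4\min\{1,e^{-\Delta}/\pi(\xi)\}\le4e^{-\rho\Delta}\pi(\xi)^{-\rho}.
\]
We have $\Delta/N\to\gamma(r_1-R-5\eta r_1)$, and $N_o\log2\le Nr/a$ by (\ref{No}). So (\ref{Moment}) shows that the second stage, run on its own, achieves the exponent
\begin{equation}\label{Stage2}
-\rho R+G(\rho,p_X,r)-\epsilon_1,\qquad\epsilon_1=(r-R)-\gamma(r_1-R-5\eta r_1)+\frac ra .
\end{equation}

{\bf Part III: The first stage.}
At most $2^{N_o}A^{\beta N_o}$ words differ from the digit estimates in at most $\beta N_o$ places. The estimates are fixed under the conditioning of Part II. By (\ref{Bin}), a wrong codeword is accepted with probability at most $3\cdot2^{N_o}A^{\beta N_o}q^{k-n}$. The exponent of this event is at least
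\begin{equation}\label{Stage1}
r_1-R-\zeta r-\frac ra .
\end{equation}

If at most $\beta N_o$ estimates are wrong, the true codeword is accepted. To bound the probability of more errors, suppose that the number of received symbols is Poisson with mean $N$. This number equals $N$ with probability at least $1/(3\sqrt N)$. So the probability of any event in the actual system is at most $3\sqrt N$ times its probability in the Poisson system.

In the Poisson system, the $z_l$ are independent with mean $N/N_o\ge(\log A)/r$, and the digit errors are independent given $\xi$. As $A\to\infty$, $\Pr\{z_l<z_0\}\to0$ because $r_2>r$. The error probability from $z_0$ symbols also tends to $0$, because $r_2<I(p_X)$. Since $\beta$ depends only on $\zeta$, we can choose $A$ so that each estimate is wrong with probability at most $\beta/2$. By Hoeffding's inequality, the second stage is then invoked with probability at most
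\begin{equation}\label{Invoke}
3\sqrt Ne^{-\beta^2N_o/2}=e^{-\Omega(N)}.
\end{equation}

{\bf Part IV: Complexity and parameters.}
Evaluation and interpolation on $\F_q\setminus\{0\}$ are discrete Fourier transforms of length $q-1$. Each reduces to a convolution of length $O(q)$ of $O(\log q)$-bit integers \cite{Bluestein}. Such a convolution takes $O(q\log q)=O(N)$ word operations \cite[Section 4.3.3]{Knuth}. So outer encoding, testing whether a word is an outer codeword, and recovering $P$ all take $O(N)$ steps.

The auxiliary code has linear complexity, and each digit estimate is a lookup in a table of constant size. Thus the encoder and the first stage are linear. By Lemma \ref{L1}, the second stage takes $q^{O(q^\gamma)}\le\exp(O(N^{\gamma'}))$ steps for any $\gamma'\in(\gamma,1)$. By (\ref{Invoke}), its contribution to the average complexity tends to $0$ when the first stage is used.

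For (a), take a maximizer of (\ref{EFr}). It has $\rho>0$ because $E_{Fr}(R)>0$. Choose $r>\max\{R,(e^{E_0}-1)/\rho\}$ and omit the first stage. Then $G=E_0$ by (\ref{Gfacts}). The term $\epsilon_1$ is less than $\epsilon$ when $\zeta$, $\eta$, $1-\gamma$ and $1/a$ are small.

For (b), take a maximizer of (\ref{EFa}). By (\ref{Gfacts}), $0<E_{Fa}(R)\le\rho(I(p_X)-R)$. Choose $r<I(p_X)$ close to $I(p_X)$, then $\zeta$, $\eta$, $1-\gamma$ small, and finally $a$ large. Then (\ref{Stage2}) is arbitrarily close to $E_{Fa}(R)$, and (\ref{Stage1}) is arbitrarily close to $I(p_X)-R\ge E_{Fa}(R)$. The overall error probability is at most the sum of the two corresponding probabilities. \hfill$\blacksquare$

\subsection{Proofs of Corollaries \ref{C1} and \ref{C2}}\label{AppC}
The first assertion of Corollary \ref{C1} follows from (\ref{Gfacts}) and Theorems \ref{T1} and \ref{T2}. For the two examples the uniform input is optimal, and we verify (\ref{Cond}) for all $\rho\in[0,1]$. Write $C=\CF$.

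For a BSC with crossover probability $\tau$, we have $V=\tau(1-\tau)\log^2\frac{1-\tau}\tau$. Let $\tau_\rho=\tau^s/(\tau^s+(1-\tau)^s)\in[\tau,1/2]$, where $s=1/(1+\rho)$. Then
\[
-E_0''(\rho)=\frac{\tau_\rho(1-\tau_\rho)}{(1+\rho)^3}\log^2\frac{1-\tau}\tau\ge\frac V{(1+\rho)^3},
\qquad\text{so}\qquad E_0\le\rho C-\frac{V\rho^2}{2(1+\rho)} .
\]
Also $\log(1+\rho C)\ge\rho C-\rho^2C^2/(2+\rho C)$. Hence (\ref{Cond}) holds if $V(2+\rho C)\ge2(1+\rho)C^2$. This inequality is linear in $\rho$, and the case $\rho=1$ implies the case $\rho=0$. So it suffices that
\[
\frac VC\Big(\frac2C+1\Big)\ge4 .
\]
At $\tau=0.05$ we have $V>0.411$ and $C<0.495$, so this holds. Put $t=1-2\tau=\tanh u$. Then $V/t^2=(u/\sinh u)^2$ decreases with $t$, and $C/t^2=\sum_{j\ge1}t^{2j-2}/(2j(2j-1))$ increases with $t$. Both $V/C$ and $1/C$ therefore increase with $\tau$, which covers $[0.05,0.5)$.

For erasure probability $1-\tau$, put $u=\rho\log2$. Then $e^{-E_0}=1-\tau(1-e^{-u})$, and (\ref{Cond}) becomes $(1-e^{-u})(1+\tau u)\le u$. For $\tau\le1/2$ this follows from $e^{-u}\ge(2-u)/(2+u)$.

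For Corollary \ref{C2}, take a maximizer of (\ref{EFr}) and $r<I=I(p_X)$. Let the switch visit the digits cyclically, so that $z_l\ge N/N_o-1$. Since $\rho I\ge E_0$, the bounds (\ref{No}) and (\ref{Digit}) give
\[
\Ex\,\pi(\xi)^{-\rho}\le2^{N_o}\exp\big(N(\rho I-E_0)+N_oE_0\big)
\]
in place of (\ref{Moment}). Choose the parameters as in Theorem \ref{T2}(b). The second-stage exponent then tends to $-\rho R+E_0$, and (\ref{Stage1}) tends to $I-R\ge-\rho R+E_0$. For large $A$ every $z_l$ is at least $z_0$, and the digit errors are independent. So (\ref{Invoke}) and the complexity analysis still apply. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{T3}}\label{AppT3}
We use two published results.

\emph{Near MDS codes \cite{GI}.} For any rate $r_o$ and any $\zeta>0$, over a large enough constant alphabet, there are linear-time codes of length $N_o$ that correct $t$ errors and $d$ erasures whenever $2t+d\le(1-r_o-\zeta)N_o$. Interleaving extends this to symbols of any larger number of bits, wasting $O(1)$ bits per symbol.

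\emph{The Blokh-Zyablov exponent \cite[Theorem 4]{WL-BZ}.} Let $E_L(u)$ be the random-coding exponent at rate $u$ of a finite channel with a given input distribution. For $R<x$ with $E_L(x)>0$, classical linear-time codes of rate $R$ approach the exponent
\begin{equation}\label{BZ}
(x-R)\left[\int_0^x\frac{du}{E_L(u)}\right]^{-1}.
\end{equation}

Adding a shared random mask to the message equalizes the error probabilities of all messages. As in Appendix \ref{AppT2}, we may assume that a Poisson number of symbols, with mean $N$, is received.

{\bf Part I: Proof of (a).}
Fix an integer $K$ and take a classical code of length $KN$. At each time, send a uniformly chosen coordinate of the codeword. The receiver keeps the first received copy of each coordinate. It then sees the channel $p$ followed by independent erasures of probability $e^{-1/K}$. The Gallager function of this channel, multiplied by $K$, is
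\[
-K\log\big(1-(1-e^{-1/K})(1-e^{-E_0})\big).
\]
As $K\to\infty$ this tends to $1-e^{-E_0}$, uniformly in $\rho$. Applying (\ref{BZ}) gives (\ref{EFw}).

The exponent $E_{Fc}^{(\infty)}$ is (\ref{EFw}) with $1-e^{-E_0}$ replaced by $E_0-E_0^2$, which is strictly smaller when $E_0>0$. Next, $E_0(1-\frac{1+r_o}2E_0)\le1-e^{-E_0}$. So $E_{Fc}(R)\le(1-R/x)\tilde E(x,p_X)$ for its maximizing $p_X$ and $x=R/r_o$. The function $\tilde E$ is strictly decreasing where it is positive, and hence $\int_0^xdu/\tilde E(u,p_X)<x/\tilde E(x,p_X)$. This proves both strict inequalities. Finally, monotonicity and (\ref{Gfacts}) give $E_{Fw}(R)\le\max_{p_X}\tilde E(R,p_X)\le E_{Fa}(R)$.

{\bf Part II: The upper levels for (b).}
Fix $0<c\le1$, a large $T$, a large integer $J$, and a small $\zeta>0$. Let $t_j=-T+2Tj/J$ for $0\le j\le J$. We use $N_o=N/N_i$ independent random inner fountain codes and a uniform switch. The constant $N_i$ is large in terms of the other parameters. The receiver keeps at most $2N_i$ symbols of each inner code.

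Put $\sigma^2=N_i(V+\CF^2)$. The information density of the kept symbols is a truncated compound Poisson sum. After subtracting $N_i\CF$ and dividing by $\sigma$, it converges to a standard normal variable as $N_i\to\infty$.

Let $M_j$ be the largest power of two with $\log M_j\le N_i\CF+t_j\sigma$. An inner message is $(a_0,\dots,a_J)$, where $a_0$ takes $M_0$ values and $a_j$ takes $M_j/M_{j-1}$ values. Each level has its own outer code, and levels are decoded in the order $J,\dots,0$. In analyzing a level we may assume that the higher levels are correct.

At level $j\ge1$, each inner code has $M_j$ remaining candidates. If exactly one has information density above $\log M_j+\sqrt\sigma$, we output its $a_j$. Otherwise we declare an erasure. A wrong candidate exceeds the threshold with probability at most $e^{-\sqrt\sigma}/M_j$. So the error probability is at most $e^{-\sqrt\sigma}$, and the erasure probability is at most $\Phi(t_j)+o(1)$.

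Let $\mu_c(t)$ be the largest $\mu\in[\Phi(t),1]$ whose binary divergence satisfies $d(\mu\|\Phi(t))\le c$. At level $j$ use a near MDS code of rate $1-\mu_c(t_j)-4\zeta$, and leave the level unused if this is not positive. The code corrects $(\mu_c(t_j)+\zeta)N_o$ erasures together with $\zeta N_o$ errors. For large $N_i$, Chernoff's bound shows that it fails with probability at most $2e^{-cN_o}$.

{\bf Part III: The lowest level.}
Regard the kept symbols and the corresponding columns of the $M_0$ candidates as the output of a finite memoryless channel with input $a_0$. Let $F(\rho)$ be its Gallager function for the uniform input. The left side of (\ref{Digit}), for this channel, equals $M_0^\rho e^{-F(\rho)}$. Averaging over the truncated Poisson length gives
\[
F(\rho)\ge\rho\log M_0-\log\big(1+2M_0^\rho e^{-N_i(1-e^{-E_0})}\big).
\]
Choose a channel constant $B\ge\CF N_i/\sigma^2$ such that $N_i(1-e^{-E_0})\ge\rho N_i\CF-B\rho^2\sigma^2$ on $[0,1]$.

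For a rate $u=\log M_0-\sigma v\ge0$ with $v\ge T^{-1/2}$, take $\rho=(T+v)/(2B\sigma)$, which is at most $1$. Then $M_0^\rho e^{-N_i(1-e^{-E_0})}\le e^{\rho\sigma(v-T)/2}$. For large $T$ it follows that
\[
E_L(u)\ge F(\rho)-\rho u\ge\frac{\rho\sigma v}2-\log3\ge\frac{v(T+v)}{8B}.
\]
With $x=\log M_0-\sigma T^{-1/2}$, the integral in (\ref{BZ}) is at most $8B\sigma T^{-1}\log(1+T^{3/2})$. So level $0$ achieves exponent $c$ per inner code at rate $\log M_0-\sigma\epsilon_T$. Here $\epsilon_T\to0$ as $T\to\infty$, uniformly in $N_i$.

{\bf Part IV: The total rate.}
Add the rates of all levels and use $\int_{-T}^T(1-\Phi(t))\,dt=T$. For any $\epsilon>0$, suitable $T$, $J$, $\zeta$ and all large $N_i$ give exponent at least $c/N_i$ at rate at least
\begin{equation}\label{Rate}
\CF-\frac\sigma{N_i}\left(\int_{-\infty}^\infty\big(\mu_c(t)-\Phi(t)\big)\,dt+\epsilon\right).
\end{equation}

As $c\to0$, $(\mu_c-\Phi)/\sqrt{2c}\to\sqrt{\Phi(1-\Phi)}$ pointwise. The convergence is dominated, by the following two bounds. For $t\ge-1$, the inequality $d(\mu\|\Phi)\ge(\mu-\Phi)^2/(2(1-\Phi))$ gives $\mu_c-\Phi\le\sqrt{2c(1-\Phi)}$. For $t<-1$, use $\lambda\mu_c\le c+\Phi(e^\lambda-1)$, which holds for all $\lambda>0$. With $\lambda=\sqrt c\,t^2/4$ and $\Phi(t)\le e^{-t^2/2}$, it gives
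\[
\mu_c-\Phi\le\frac c\lambda+\Phi\lambda e^\lambda\le\sqrt c\,\big(4t^{-2}+t^2e^{-t^2/4}\big).
\]
So the integral in (\ref{Rate}) is $(1+o(1))\kappa\sqrt{2c}$.

Take $c$ small and $\epsilon\ll\sqrt c$. The ratio of the exponent to the squared gap in (\ref{Rate}) is then arbitrarily close to $1/(2\kappa^2(V+\CF^2))$. The gaps for consecutive $N_i$ tend to $0$ and have ratio tending to $1$, so all rates near $\CF$ are covered. The numbers of levels and of inner candidates are constants, so the worst-case complexity is linear.

In classical communication, give each inner code exactly $N_i$ symbols. The same proof applies with $\sigma^2=N_iV$ and with $E_0$ in place of $1-e^{-E_0}$. \hfill$\blacksquare$

\end{document}
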